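\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\g}{\mathfrak g}
\newcommand{\bC}{\bar C}
\newcommand{\bP}{\bar P}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\hf}{\tfrac12}
\begin{document}

\begin{center}
{\large\bf Non-Abelian Christ--Lee models: unified supervariable approach}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:} We extend the off-shell nilpotent (anti-)BRST and (anti-)co-BRST symmetries of the Christ--Lee model from one Abelian constraint to an arbitrary compact gauge group acting on matter. The four charges are given in closed form. They are globally defined and obey the full Hodge algebra with no restriction on the variables, because they are the differentials and codifferentials of a K\"ahler structure on the complexified gauge group. We derive the four transformations together, as the unique solution of one set of conditions on a $(1,4)$-dimensional supermanifold. They are symmetries of a time-independent gauge-fixed Lagrangian. With an explicit time dependence of the (anti-)co-BRST charges, they are also symmetries of the Faddeev--Popov Lagrangian in the Landau gauge. A degree argument shows that this time dependence cannot be removed in a large class of single-valued Faddeev--Popov gauges.

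\newpage

\section{Introduction}

Gauge theories are described with more variables than they have degrees of freedom, and first-class constraints account for the difference. The Becchi--Rouet--Stora--Tyutin (BRST) formalism keeps the redundant variables, adds ghosts, and replaces the local symmetry by a global nilpotent one \cite{ht}. The BRST symmetry has an anti-BRST partner, and the two anticommute.

Some gauge systems have a second pair of nilpotent symmetries, called co-BRST and anti-co-BRST. The four charges then behave like exterior derivatives and their adjoints, and their only non-zero anticommutator plays the role of a Laplacian. The Christ--Lee (CL) model \cite{cl}, a particle in a plane with gauged rotations, is a simple example \cite{ks0}.

The superfield approach of Bonora and Tonin \cite{bt} interprets nilpotent symmetries as translations along Grassmannian directions. Kumar and Shukla \cite{ks} applied its augmented version to the CL model. They obtained the (anti-)BRST pair from a horizontality condition on a $(1,2)$-dimensional supermanifold, and the (anti-)co-BRST pair from a separate calculation on the same supermanifold. The second calculation uses invariant restrictions that are read off from the transformations to be derived, and it selects the simplest solution.

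Later work treated the CL model with (anti-)chiral supervariables \cite{ck}, and found the four symmetries in the Friedberg--Lee--Pang--Ren model \cite{flpr} and in a general class of first-class systems \cite{mrt}. The constraints in all these models are Abelian, and the dual charges follow from the usual ones by a constant canonical transformation of the ghosts \cite{rm,mrt}. In the non-Abelian case, four charges are known for two-dimensional Yang--Mills theory without matter \cite{mal,sm}. That construction uses the two-dimensional Levi-Civita tensor and involves Curci--Ferrari type restrictions. For general Lie groups, individual parts of the structure are known. Van Holten \cite{vh} constructed an adjoint BRST charge and a Laplacian for compact Lie algebras. Marnelius \cite{mar} used dynamical Lagrange multipliers to split the BRST charge into two anticommuting nilpotent pieces. F\"ul\"op and Marnelius \cite{fm} showed that a co-BRST charge can serve as a gauge-fixing fermion. To our knowledge, the complete four-charge algebra has not been obtained for a general compact group with matter.

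In this paper we obtain that algebra and derive it from a single supermanifold. The main observation is that the gauge group element $g$ and the Lagrange multiplier $z$ combine into a point $e^{iz}g$ of the complexified group. The K\"ahler structure of this space is known in geometry \cite{gs,hall}, and the link between K\"ahler geometry, four supercharges and chiral superfields is due to Zumino \cite{zum}. The splitting $d=\partial+\bar\partial$ used below is a geometric counterpart of the one in \cite{mar}. Our contribution is to show that the standard BRST and anti-BRST charges are two of the four K\"ahler operators, and to work out the consequences.

The paper is organized as follows. Section 2 introduces the models and their (anti-)BRST symmetries. In section 3 we construct the (anti-)co-BRST charges. Section 4 derives all four symmetries from supervariables and proves uniqueness. In section 5 we find invariant Lagrangians and prove the obstruction. Section 6 establishes the algebra, both classically and for operators. Section 7 contains our conclusions.

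\section{Preliminaries: non-Abelian Christ--Lee models and associated symmetries}

Let $G$ be a compact connected Lie group with Lie algebra $\g$. We write $x\cdot y$ for an invariant inner product and $(x\times y)_a=f_{abc}x_by_c$ for the Lie bracket in an orthonormal basis. For odd vectors, $x\times y=y\times x$ and $x\cdot My=-y\cdot M^Tx$. Let $G$ act orthogonally on $q,p\in\mathbb R^N$ with generators $T_a$, and write $xq=x_aT_aq$. The first-order Lagrangian is
\begin{equation}
L_f=\dot q\cdot p-H_0(q,p)-z\cdot\phi,\qquad \phi_a=p\cdot T_aq ,
\end{equation}
where $H_0$ is any $G$-invariant function. The CL model has $G=SO(2)$, $H_0=\hf p^2+V(r)$ and $\phi=p_\theta$. Throughout, $Z$ denotes the real antisymmetric matrix defined by $Zx=z\times x$.

We use the extended phase space of Batalin, Fradkin and Vilkovisky \cite{ht}. It contains the Nakanishi--Lautrup variable $b$, the odd variables $C,P$ of ghost number $+1$, and the odd variables $\bC,\bP$ of ghost number $-1$. We normalize the graded Poisson bracket so that momenta act as derivatives, which removes all factors of $i$:
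\begin{equation}
\{p_k,q_l\}=\delta_{kl},\qquad \{b_a,z_c\}=\{\bP_a,C_c\}=\{\bC_a,P_c\}=\delta_{ac}.
\end{equation}
Then $\{\phi_a,\phi_b\}=-f_{abc}\phi_c$. A Hamiltonian $H$ defines the Lagrangian
\begin{equation}\label{L}
L=\dot q\cdot p+\dot z\cdot b+\dot C\cdot\bP+\dot P\cdot\bC-H ,
\end{equation}
whose equations of motion are $\dot F=\{H,F\}$. A charge $Q_I$ generates the transformation $s_I=\{Q_I,\cdot\,\}$.

The standard BRST charge is
\begin{equation}
Q_b=C\cdot\phi+P\cdot b+\hf(C\times C)\cdot\bP,\qquad \{Q_b,Q_b\}=0 ,
\end{equation}
and it generates
\begin{align}
&s_bq=Cq,\qquad s_bp=Cp,\qquad s_bz=P,\qquad s_bC=\hf C\times C,\nonumber\\
&s_b\bC=b,\qquad s_b\bP=\phi+C\times\bP,\qquad s_bP=s_bb=0 .
\end{align}
The Faddeev--Popov gauge with gauge function $\chi(q)$ and parameter $\xi$ corresponds to
\begin{equation}\label{HFP}
H=H_0+s_b\big[z\cdot\bP-\bC\cdot(\chi+\hf\xi b)\big].
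\end{equation}
Here $P$ and $\bP$ are auxiliary, with equations of motion
\begin{equation}\label{aux}
P=\dot C-ZC,\qquad \bP=-\dot{\bC}.
\end{equation}
Eliminating them gives, up to a total derivative,
\begin{equation}\label{LFP}
L=L_f+b\cdot(\dot z+\chi)+\hf\xi\, b^2+\dot{\bC}\cdot(\dot C-ZC)-\bC\cdot s_b\chi .
\end{equation}
For $G=SO(2)$, $\chi=\theta$ and $\xi=1$, this is the Lagrangian of \cite{ks}, whose antighost is $i$ times ours. We keep $P$ and $\bP$, and all off-shell statements refer to the form (\ref{L}).

To obtain the anti-BRST charge, we define
\begin{equation}
\Lambda=\bC\cdot\bP+\hf\bC\cdot Z\bC,\qquad \lambda=\{\Lambda,\cdot\,\}.
\end{equation}
The even derivation $\lambda$ acts as
\begin{equation}\label{lam}
\lambda C=\bC,\qquad \lambda P=-\bP-Z\bC,\qquad \lambda b=\hf\bC\times\bC ,
\end{equation}
and it annihilates the other variables. Hence
\begin{equation}
Q_{ab}\equiv\lambda Q_b=\bC\cdot\phi-b\cdot(\bP+Z\bC)+(\bC\times C)\cdot\bP+\hf P\cdot(\bC\times\bC).
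\end{equation}
This charge generates
\begin{equation}\label{sab}
s_{ab}q=\bC q,\quad s_{ab}z=-\bP-Z\bC,\quad s_{ab}\bC=\hf\bC\times\bC,\quad s_{ab}C=-b+\bC\times C ,
\end{equation}
which are the usual anti-BRST transformations once (\ref{aux}) is used. Applying $\lambda$ again and using the Jacobi identity, we find
\begin{equation}\label{id1}
\lambda^2Q_b=(\bC\times\bC)\cdot\bP-(\bP+Z\bC)\cdot(\bC\times\bC)=-z\cdot\big(\bC\times(\bC\times\bC)\big)=0 .
\end{equation}

\section{Off-shell nilpotent (anti-)co-BRST symmetries: geometrical construction}

Consider the manifold $X=G\times\g$ with points $(g,z)$, and identify the ghosts with its 1-forms:
\begin{equation}\label{forms}
C=dg\,g^{-1},\qquad P=dz .
\end{equation}
Let $\phi_a$ stand for the vector field generating $g\to e^{\epsilon T_a}g$, and let $b,\bP,\bC$ stand for $\partial/\partial z$, $\partial/\partial C$, $\partial/\partial P$. An expression linear in $(\phi,b,\bP,\bC)$, with coefficients depending on $(z,C,P)$, then becomes a derivation of the forms on $X$. This correspondence turns brackets into graded commutators, and the derivation determines the coefficients. An identity between such expressions may therefore be checked on $X$. The Maurer--Cartan equation $dC=\hf C\times C$ shows that $Q_b$ becomes $d$.

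The polar decomposition $U=e^{iz}g$ identifies $X$ with the complex group $G_{\mathbb C}$. Its $(1,0)$-forms are spanned by the components of
\begin{equation}\label{zeta}
\zeta=e^{-iz}\,(dU\,U^{-1})\,e^{iz}=C+\frac{1-e^{-iZ}}{Z}\,P\equiv\alpha+i\beta .
\end{equation}
We introduce the matrices
\begin{equation}
K=\tan\frac Z2,\qquad E=\frac{\tan(Z/2)}{Z/2}.
\end{equation}
The eigenvalues of $Z$ are $i\nu$ with $\nu$ real. Thus $K$ and $E$ are real-analytic for all $z$, $K$ is antisymmetric, and $E$ is symmetric with positive eigenvalues $\tanh(\nu/2)/(\nu/2)$. The real and imaginary parts of (\ref{zeta}) are equivalent to
\begin{equation}\label{CP}
C=\alpha-K\beta,\qquad P=\frac{Z}{\sin Z}\,\beta=(1+K^2)E^{-1}\beta .
\end{equation}

Let $j$ be the even derivation that multiplies forms of type $(r,s)$ by $i(r-s)$. Then $j\alpha=-\beta$ and $j\beta=\alpha$, so that
\begin{equation}\label{jCP}
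jC=-KC-EP,\qquad jP=(1+K^2)E^{-1}C+KP .
\end{equation}
We extend it to the whole phase space as $j=\{J,\cdot\,\}$, where
\begin{equation}\label{J}
J=-(KC+EP)\cdot\bP+\big((1+K^2)E^{-1}C+KP\big)\cdot\bC .
\end{equation}
On a complex manifold $d=\partial+\bar\partial$. Therefore $[j,d]=i(\partial-\bar\partial)$ and $[j,[j,d]]=-d$, which means
\begin{equation}\label{id2}
j^2Q_b=-Q_b .
\end{equation}

Next we show that $j$ commutes with $\lambda$. Consider the closed 2-form
\begin{equation}
\Omega=-d(z\cdot C)=C\cdot P+\hf C\cdot ZC .
\end{equation}
We substitute (\ref{CP}) and use $Z/\sin Z-ZK=Z\cot Z$ and $KZ/\sin Z-\hf ZK^2=\hf Z$. This gives
\begin{equation}\label{Om}
\Omega=\alpha\cdot(Z\cot Z)\beta+\hf\alpha\cdot Z\alpha+\hf\beta\cdot Z\beta=\frac i2\,\zeta\cdot h\bar\zeta,\qquad h=Z\cot Z-iZ .
\end{equation}
The Hermitian matrix $h$ has eigenvalues $\nu e^\nu/\sinh\nu>0$. Hence $\Omega$ is a K\"ahler form (cf. \cite{hall}), and in particular $\{J,\Omega\}=0$.

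The derivation $\ell=\{\Omega,\cdot\,\}$ thus commutes with $j$. It acts as $\ell\bC=C$ and $\ell\bP=-P-ZC$. Comparison with (\ref{lam}) shows that $\lambda=\ell^{-1}$ on linear combinations of $C$ and $P$ with $z$-dependent coefficients. Since $j$ preserves these combinations, and also those of $\bC$ and $\bP$, we get $[j,\lambda]C=[j,\lambda]P=0$. Now $\{J,\Lambda\}$ is quadratic in $\bC,\bP$ with $z$-dependent coefficients, so it is determined by its brackets with $C$ and $P$. We conclude that
\begin{equation}\label{id3}
\{J,\Lambda\}=0 .
\end{equation}

We now define the anti-co-BRST and co-BRST charges by
\begin{equation}\label{Qd}
Q_{ad}=jQ_b=-s_bJ,\qquad Q_d=jQ_{ab}=\lambda Q_{ad}=-s_{ab}J .
\end{equation}
Together with (\ref{J}), these are closed expressions valid on the whole phase space. In section 6 we deduce the following result from (\ref{id1}), (\ref{id2}) and (\ref{id3}) alone.

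{\it For every compact connected $G$, the four charges satisfy
\begin{equation}\label{alg}
\{Q_I,Q_{I'}\}=\gamma_{II'}W,\qquad \{W,Q_I\}=0,\qquad I,I'\in\{b,ab,d,ad\},
\end{equation}
where $W=\{Q_b,Q_d\}$ and the only non-zero entries of the symmetric matrix $\gamma$ are $\gamma_{b,d}=1$ and $\gamma_{ab,ad}=-1$.}

The matter variables enter only through the brackets of the $\phi_a$. The result therefore holds on any phase space whose constraints close on $\g$.

Let $\bP'=\bP+\hf Z\bC$ and $\phi'=\phi+\hf Zb$. From (\ref{lam}) and (\ref{jCP}), the new transformations of the coordinates are
\begin{align}
s_dq&=(E\bP')\,q,& s_dz&=E^{-1}\bC-K\bP',\nonumber\\
s_{ad}q&=-(KC+EP)\,q,& s_{ad}z&=(1+K^2)E^{-1}C+KP .
\end{align}
The leading terms of the co-BRST charge and of the Laplacian are
\begin{align}
Q_d&=\bP'\cdot E\phi'+\bC\cdot E^{-1}b+(\text{terms cubic in ghosts}),\label{Qdlin}\\
W&=\phi'\cdot E\phi'+b\cdot E^{-1}b+(\text{terms with ghosts}).\label{Wlin}
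\end{align}
The ghost-free part of $W$ is non-negative and vanishes exactly on the constraint surface $\phi=b=0$.

For the CL model we have $Z=K=0$ and $E=1$, so that
\begin{equation}
Q_b=Cp_\theta+Pb,\quad Q_{ab}=\bC p_\theta-\bP b,\quad Q_d=\bP p_\theta+\bC b,\quad Q_{ad}=Cb-Pp_\theta .
\end{equation}
After using (\ref{aux}) and multiplying $\bC$, $Q_{ab}$ and $Q_d$ by $i$, these are the charges of \cite{ks}.

\section{All four nilpotent symmetries: supervariable approach}

Ordinary Grassmannian derivatives anticommute, so they cannot represent $s_b$ and $s_d$ at the same time. We use instead a $(1,4)$-dimensional supermanifold with one even coordinate $w$ and four odd coordinates $\eta^I$, on which
\begin{equation}
D_I=\frac{\partial}{\partial\eta^I}+\hf\gamma_{II'}\eta^{I'}\partial_w,\qquad D_ID_{I'}+D_{I'}D_I=\gamma_{II'}\,\partial_w .
\end{equation}
Supervariables are formal power series in $(w,\eta)$ and depend on $t$ as a parameter. A vertical bar denotes the value at $w=\eta=0$.

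The unknowns are the supervariables ${\cal R},{\cal P},\cZ$ that generalize $q,p,z$, and a $\g$-valued super 1-form $\cF$ with components $\cF_I$ and $\cF_w$ along $D_I$ and $\partial_w$. We put $\nabla_I=D_I-\cF_I$, with $\cF_I$ acting in the appropriate representation. We impose the horizontality condition and the gauge-invariant restrictions
\begin{equation}\label{HC}
\tilde d\cF-\cF\wedge\cF=0,\qquad \nabla_I{\cal R}=\nabla_I{\cal P}=0 ,
\end{equation}
where $\tilde d$ is the super exterior derivative. We add the chirality conditions
\begin{align}
e^{-i\cZ}(D_b+iD_{ad})\,e^{i\cZ}+\cF_b+i\cF_{ad}&=0,\nonumber\\
e^{-i\cZ}(D_{ab}+iD_d)\,e^{i\cZ}+\cF_{ab}+i\cF_d&=0 .\label{CC}
\end{align}
Finally, in place of the dual-horizontality condition, we require
\begin{equation}\label{DHC}
(\nabla_b-i\nabla_{ad})(\nabla_{ab}-i\nabla_d)\cZ=0,\qquad \nabla_b\nabla_{ab}\cZ=-\phi({\cal R},{\cal P}).
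\end{equation}
The ordinary variables are the lowest components
\begin{align}
&{\cal R}|=q,\quad {\cal P}|=p,\quad \cZ|=z,\quad \cF_b|=C,\quad \cF_{ab}|=\bC,\nonumber\\
&D_b\cZ|=P,\quad -\nabla_{ab}\cZ|=\bP,\quad D_b\cF_{ab}|=b .\label{data}
\end{align}
No (anti-)co-BRST invariant quantity is used as an input.

We first rewrite the conditions. The horizontality condition says that $\cF_I=D_I\cG\,\cG^{-1}$ for a unique $G$-valued supervariable with $\cG|=1$. The rest of (\ref{HC}) then gives ${\cal R}=\cG q$ and ${\cal P}=\cG p$. Let
\begin{equation}
\cD_1=D_b-iD_{ad},\qquad \cD_2=D_{ab}-iD_d ,
\end{equation}
and let a bar denote $i\to-i$. The only non-zero anticommutators of these operators are
\begin{equation}\label{DD}
\cD_1\bar\cD_2+\bar\cD_2\cD_1=2i\partial_w,\qquad \bar\cD_1\cD_2+\cD_2\bar\cD_1=-2i\partial_w .
\end{equation}
Let $u^k$ be local holomorphic coordinates of the point $e^{i\cZ}\cG$ of $G_{\mathbb C}$. Let $\mu=g^{-1}zg$, regarded as a function $\mu(u,\bar u)$ on $X$. Conditions (\ref{CC}) and (\ref{DHC}) become
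\begin{equation}\label{red}
\bar\cD_1u=\bar\cD_2u=0,\qquad \cD_1\cD_2\,\mu=0,\qquad D_bD_{ab}\,\mu=-\cG^{-1}\phi({\cal R},{\cal P})\,\cG .
\end{equation}

We now show that there is at most one solution. By (\ref{CP}),
\begin{equation}
g\,d\mu\,g^{-1}=P+ZC=Z\alpha+(Z\cot Z)\beta .
\end{equation}
The $(1,0)$ part of this form is $\bar h\zeta/2i$, so the matrix $\partial\mu_a/\partial u^k$ is invertible. Since $\cD_1\bar u=\cD_2\bar u=0$, the second equation in (\ref{red}) reads
\begin{equation}\label{F}
\frac{\partial\mu_a}{\partial u^k}\,\cD_1\cD_2u^k+\frac{\partial^2\mu_a}{\partial u^k\partial u^l}\,\cD_1u^l\,\cD_2u^k=0 .
\end{equation}
It therefore expresses $\cD_1\cD_2u$ through the list
\begin{equation}
Y=(u,\ \cD_1u,\ \cD_2u,\ \partial_wu,\ \text{and their conjugates}).
\end{equation}
By (\ref{DD}), $\bar\cD_m\cD_1\cD_2u=2i\,\partial_w\cD_mu$ for $m=1,2$. Applying $\bar\cD_m$ to (\ref{F}) thus expresses $\cD_m\partial_wu$ through $Y$ as well. The remaining derivatives of entries of $Y$ vanish or are multiples of $\partial_wu$ and its conjugate. Hence every $D_IY$ is a fixed function of $Y$. Because $\partial_w$ is an anticommutator of the $D_I$, all Taylor coefficients of $Y$ are determined by $Y|$.

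Furthermore,
\begin{equation}
\cD_1u=2D_bu,\qquad \cD_2u=2D_{ab}u,\qquad \cD_1\cD_2u-2i\partial_wu=4D_bD_{ab}u .
\end{equation}
So $Y|$ is determined by the values at the origin of $(\cG,\cZ)$ and of their $D_b$, $D_{ab}$ and $D_bD_{ab}$ derivatives. All these values are fixed by (\ref{data}) and the second condition in (\ref{DHC}). This proves uniqueness.

To construct the solution, we adjoin to the matter a $G$-valued variable $g$ together with momenta that generate $g\to e^{\epsilon T_a}g$, and we add these momenta to $\phi_a$. The algebra (\ref{alg}) still holds. The surface on which the new momenta vanish is invariant. On it the $s_I$ act on the old variables as before, while $g$ transforms like $q$. With $s_w=\{W,\cdot\,\}$, we define for any function $F$
\begin{equation}\label{exp}
\widetilde F=\exp\big(w\,s_w+\eta^Is_I\big)F\,\big|_{g=1}.
\end{equation}
The algebra gives $\partial\widetilde F/\partial\eta^I=\widetilde{s_IF}-\hf\gamma_{II'}\eta^{I'}\partial_w\widetilde F$, that is, $D_I\widetilde F=\widetilde{s_IF}$. We take $\cG=\tilde g$, $\cZ=\tilde z$, ${\cal R}=\tilde q$ and ${\cal P}=\tilde p$. Then (\ref{HC}) and (\ref{data}) follow from section 2, and it remains to verify (\ref{red}).

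Both $j$ and $\lambda$ annihilate any function $f(g,z)$. Therefore
\begin{equation}
s_bf=df,\qquad s_{ad}f=j\,df,\qquad s_{ab}f=\lambda\,df,\qquad s_df=\lambda j\,df .
\end{equation}
For holomorphic $f$ we have $j\,df=i\,df$, which gives the first two equations in (\ref{red}). From (\ref{sab}) and the value of $s_b\bP$ we obtain
\begin{equation}\label{ssmu}
s_{ab}\mu=-g^{-1}\bP g,\qquad s_bs_{ab}\mu=-g^{-1}\phi\,g ,
\end{equation}
which gives the last one. We now apply $j$ twice to the second relation in (\ref{ssmu}). It annihilates $\mu$ and the right-hand side, while
\[
[j,s_b]=s_{ad},\qquad [j,s_{ad}]=-s_b,\qquad [j,s_{ab}]=s_d,\qquad [j,s_d]=-s_{ab}.
\]
The results are $(s_{ad}s_{ab}+s_bs_d)\mu=0$ and $(s_bs_{ab}-s_{ad}s_d)\mu=0$. Together they give $\cD_1\cD_2\mu=0$. We have proved the following.

{\it For all values of the variables in (\ref{data}), conditions (\ref{HC})--(\ref{DHC}) have exactly one solution. If $\Phi$ is any of the eight supervariables in (\ref{data}) and $F=\Phi|$, then $D_I\Phi|=s_IF$ for all four $I$.}

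For the CL model, put $\vartheta_1=\eta^b+i\eta^{ad}$ and $\vartheta_2=\eta^{ab}+i\eta^d$, and let $\Theta$ generalize $\theta$. The solution is contained in one chiral supervariable:
\begin{align}
\Theta+i\cZ={}&\theta+iz+\vartheta_1(C+iP)+\vartheta_2(\bC-i\bP)\nonumber\\
&+\Big[2w+\frac i2\big(\vartheta_1\bar\vartheta_2-\vartheta_2\bar\vartheta_1\big)\Big](p_\theta+ib).
\end{align}
Its restrictions to the $(\eta^b,\eta^{ab})$ and $(\eta^d,\eta^{ad})$ planes reproduce the two sets of expansions of $\Theta$ and $\cZ$ in \cite{ks}. For this comparison one restores the factors of $i$ and uses (\ref{aux}), $\dot b=-p_\theta$ and $\dot p_\theta=b$.

\section{Invariance of Lagrangian}

A charge changes (\ref{L}) by a total time derivative, without use of the equations of motion, whenever $\partial_tQ+\{H,Q\}=0$. Since $H_0$ is gauge invariant, it commutes with $Q_b$, $J$ and $\Lambda$, and hence with all four charges. We describe three invariant Lagrangians.

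First, take the CL model with $\chi=\theta$ and $\xi=1$. Here $J=C\bC-P\bP$, and (\ref{HFP}) becomes
\begin{equation}
H=H_0+zp_\theta-b\,\theta-\hf b^2-J .
\end{equation}
This commutes with $Q_b$, $\Lambda$ and $J$, so we recover the four symmetries of \cite{ks}.

Second, take any $G$ and follow \cite{fm} in using the co-BRST charge as the gauge-fixing fermion:
\begin{equation}\label{Hk}
H=H_0+\kappa\,s_bQ_d=H_0-\kappa\,s_bs_{ab}J=H_0+\kappa W,\qquad \kappa\neq0 .
\end{equation}
Since $W$ is central, {\it the Lagrangian defined by (\ref{Hk}) is invariant off-shell under all four time-independent transformations.} To identify this gauge, we linearize the first term of (\ref{Wlin}) with an auxiliary variable $a$. The ghost-free part of $L$ becomes
\begin{equation}
L_f\big|_{z\to a}+\frac1{4\kappa}\,a\cdot E^{-1}a+b\cdot\big(\dot z+\hf Za\big)-\kappa\,b\cdot E^{-1}b .
\end{equation}
This is a smeared temporal gauge for the gauge variable $a$.

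Third, take any $G$ and the Faddeev--Popov Lagrangian in the Landau gauge $\chi=\xi=0$. Then
\begin{equation}
H=H_0+H_1,\qquad H_1=z\cdot\phi+(P+ZC)\cdot\bP .
\end{equation}
The function $H_1$ is BRST exact, and $\lambda H_1=-\bP\cdot\bP=0$. Its flow is therefore a canonical transformation that fixes $Q_b$ and $\Lambda$. Along this flow $\dot z=\dot P=0$, $\dot C=P+ZC$, $\dot{\bP}=Z\bP$ and $\dot{\bC}=-\bP$. The remaining equations are $\dot q=zq$, $\dot p=zp$ and a quadrature for $b$, so the flow exists for all $t$. Transporting $J$ along it gives the function $J(t)$ obtained from (\ref{J}) by the substitutions
\begin{equation}
C\to e^{-tZ}C-\frac{1-e^{-tZ}}{Z}P,\qquad \bP\to e^{-tZ}\bP,\qquad \bC\to\bC+\frac{1-e^{-tZ}}{Z}\bP .
\end{equation}
It obeys $\partial_tJ(t)+\{H,J(t)\}=0$, as well as (\ref{id2}) and (\ref{id3}). Hence {\it $Q_b$, $Q_{ab}$, $Q_{ad}(t)=-s_bJ(t)$ and $Q_d(t)=-s_{ab}J(t)$ obey (\ref{alg}) and generate off-shell symmetries of the Landau-gauge Lagrangian, for every $G$ and $H_0$.}

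One may ask whether some single-valued gauge of the form (\ref{LFP}) has a co-BRST charge without explicit time dependence. We now show that it does not, under the following assumptions:
\begin{itemize}
\item $\dim G\geq1$, and the vectors $T_aq$ are linearly independent for generic $q$;
\item $H_0=\hf p^2+V(q)$ with $V$ smooth and invariant;
\item $\chi(q)$ is smooth and single-valued, and it vanishes at some stationary point $q_0$ of $V$.
\end{itemize}
The parameter $\xi$ is arbitrary. Write $\bar c=(\bP,\bC)$ and $\Gamma=(\phi,b)$. By a {\it positive co-BRST charge} we mean a smooth function of ghost number $-1$ of the form
\begin{equation}
Q'=\bar c\cdot k\,\Gamma+(\text{terms at least cubic in ghosts}),
\end{equation}
where the matrix $k(q,p,z,b)$ has a positive-definite symmetric part. This property makes $\{Q_b,Q'\}$ a positive Laplacian. It holds for (\ref{Qdlin}), and for the charge of \cite{ks} with $k=1$.

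Suppose that $\{H,Q'\}=0$ for the Hamiltonian (\ref{HFP}). Let $M_{ac}=\{\phi_a,\chi_c\}$. To lowest order in the ghosts, the equations of motion give
\begin{equation}
\dot\Gamma={\cal N}\Gamma,\qquad \dot{\bar c}={\cal N}\bar c,\qquad {\cal N}=\begin{pmatrix}Z&M\\-1&0\end{pmatrix}.
\end{equation}
The part of $\{H,Q'\}$ linear in the ghosts therefore yields
\begin{equation}
\rho\,\Gamma=0,\qquad \rho={\cal N}^Tk+k{\cal N}+\dot k ,
\end{equation}
where $\dot k$ is the derivative along the ghost-free flow. We differentiate $\rho\,\Gamma=0$ at $p=b=0$, where $\Gamma=0$. The $b$-derivative shows that the columns of $\rho$ multiplying $b$ vanish there. The $p$-derivative shows that each row of the remaining columns is a linear relation among the $T_aq$. These columns thus vanish for generic $q$, and by continuity for all $q$. Hence $\rho=0$ whenever $p=b=0$.

Let $q_1$ be any zero of $\chi$ on the orbit of $q_0$. The point $q=q_1$, $p=z=b=0$ is an equilibrium of the ghost-free flow, so $\dot k=0$ there. At this point ${\cal N}$ is antisymmetric for the inner product $k+k^T$. Consequently ${\cal N}^2=-{\rm diag}(M,M)$ has no positive eigenvalue and has the same kernel as ${\cal N}$. The first fact excludes negative eigenvalues of $M$. The second excludes the eigenvalue zero, because $Mv=0$ would give ${\cal N}^2(v,0)=0$ while ${\cal N}(v,0)=(0,-v)$. Therefore $\det M(q_1)>0$.

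Now consider the map $g\mapsto\chi(gq_0)$ from $G$ to $\g$. Its Jacobian in a right-invariant frame is $\det M$. It has at least one zero, and the Jacobian is positive at every zero, so its degree is positive. But a map from a closed manifold to a vector space of the same dimension has degree zero. This contradiction proves that {\it under the above assumptions, (\ref{HFP}) has no time-independent conserved positive co-BRST charge.}

The last step is the cancellation of signs among Gribov copies, familiar from Neuberger's work \cite{neu}. The result covers the Landau gauge whenever $V$ has a stationary point. It also covers the CL model itself. The gauge $\chi=\theta$ of \cite{ks} escapes it because $\theta$ is not single-valued.

\section{Nilpotency and absolute anticommutativity check}

It remains to derive (\ref{alg}) from (\ref{id1}), (\ref{id2}) and (\ref{id3}). Both $j$ and $\lambda$ are even derivations of the bracket. Let $Q$ be odd with $\{Q,Q\}=0$. Applying $j$ or $\lambda$ to this equation once and then a second time, we obtain
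\begin{align}
j^2Q=-Q\quad&\Longrightarrow\quad\{Q,jQ\}=\{jQ,jQ\}=0,\label{r1}\\
\lambda^2Q=0\quad&\Longrightarrow\quad\{Q,\lambda Q\}=\{\lambda Q,\lambda Q\}=0 .\label{r2}
\end{align}
With $Q=Q_b$, these give
\begin{equation}
\{Q_b,Q_{ad}\}=\{Q_{ad},Q_{ad}\}=\{Q_b,Q_{ab}\}=\{Q_{ab},Q_{ab}\}=0 .
\end{equation}
Because $j$ and $\lambda$ commute, we also have $j^2Q_{ab}=-Q_{ab}$ and $\lambda^2Q_{ad}=0$. Using (\ref{r1}) for $Q_{ab}$ and (\ref{r2}) for $Q_{ad}$, we find
\begin{equation}
\{Q_{ab},Q_d\}=\{Q_d,Q_d\}=\{Q_{ad},Q_d\}=0 .
\end{equation}
Finally, applying $j$ to $\{Q_b,Q_{ab}\}=0$ gives
\begin{equation}
W=\{Q_b,Q_d\}=-\{Q_{ab},Q_{ad}\}.
\end{equation}
By nilpotency and the Jacobi identity, the first expression commutes with $Q_b$ and $Q_d$, and the second with $Q_{ab}$ and $Q_{ad}$. This proves (\ref{alg}). It follows that $s_Is_{I'}+s_{I'}s_I=\gamma_{II'}s_w$ on every variable, with no use of equations of motion or of subsidiary restrictions.

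The algebra survives quantization. In $Q_b$, $J$ and $\Lambda$ we replace the momenta by derivatives, placed on the right, acting on smooth compactly supported wave functions $\psi(q,z,C,P)$. The other charges are defined by the commutators that correspond to $Q_{ab}=\lambda Q_b$ and (\ref{Qd}). To each $\psi$ we associate the form $\psi(gq,z,dg\,g^{-1},dz)$ on $X$, with values in functions of $q$. Then $Q_b$ acts as $d$, $J$ acts as $j$, and $\Lambda$ is the contraction with the inverse of $\Omega$. The metric (\ref{Om}) is invariant under right multiplication by $G$. Together with the measure $d^Nq$, it defines a positive inner product on wave functions.

On any K\"ahler manifold, the contraction $\Lambda$ has type $(-1,-1)$, commutes with $\partial^\dagger$ and $\bar\partial^\dagger$, and obeys the K\"ahler identities \cite{gh}
\begin{equation}
[\Lambda,\partial]=i\bar\partial^\dagger,\qquad [\Lambda,\bar\partial]=-i\partial^\dagger .
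\end{equation}
These facts give the operator versions of (\ref{id1}) and (\ref{id3}), and (\ref{id2}) was proved for operators in section 3. The above derivation of (\ref{alg}) thus applies to graded commutators. Since $Q_{ad}=i(\partial-\bar\partial)$, we also obtain
\begin{equation}
Q_d=-Q_b^\dagger,\qquad Q_{ab}=Q_{ad}^\dagger,\qquad -W=Q_bQ_b^\dagger+Q_b^\dagger Q_b\geq0 .
\end{equation}
The signs arise because our momenta are $\partial$ rather than $-i\partial$. The co-BRST charge is therefore the Hodge adjoint of the BRST charge up to sign, and $-W$ is the Hodge Laplacian of $G_{\mathbb C}$.

\section{Conclusions}

We have shown that the four nilpotent symmetries of the CL model exist for every compact connected gauge group, with the BRST and anti-BRST charges in their standard form. The constant ghost rotation of the Abelian models is replaced by the complex structure (\ref{J}), which depends on the Lagrange multiplier. The two separate supervariable calculations of \cite{ks} are replaced by the single system (\ref{HC})--(\ref{DHC}). Its solution is unique, and it also represents the bosonic symmetry, as translation in $w$.

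The charges are conserved in the gauge (\ref{Hk}) and, with explicit time dependence, in the Landau gauge. The obstruction in section 5 shows that the time-independent Faddeev--Popov realization found in \cite{ks} cannot be carried over to single-valued gauges under the assumptions stated there. In the non-Abelian case we have characterized the co-BRST symmetry by its algebra and by adjointness, and we do not claim that it leaves the gauge-fixing term separately invariant.

Since (\ref{alg}) uses only the algebra of the constraints, it applies to Hamiltonian lattice gauge theory with matter in any dimension, where $G$ is a finite product over sites. The charges are then sums of single-site expressions in the Gauss constraints, the multipliers and the ghosts. We have not treated non-compact non-Abelian groups, constraints with structure functions, or continuum quantum field theory.

\end{document}
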